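\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lip}{Lip}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\cL{\mathcal{L}}
\def\Id{\text{\rm Id}}

\begin{document}

\title[Generalized hyperbolicity and monodromy]{Generalized hyperbolicity, structural stability and the monodromy of eigenspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be an invertible operator with the shadowing property on an arbitrary complex Banach space. We prove that $T$ is generalized hyperbolic if and only if its unimodular eigenspaces are complemented and their monodromy around the unit circle is trivial. In particular, the generalized hyperbolicity conjecture holds on $\ell^1$ and on every Hilbert space, which answers a question of Pituk. Moreover, every monodromy occurs, so that pseudo-hyperbolicity does not imply generalized hyperbolicity. We also treat real scalars. As applications, we obtain an open set of structurally stable operators that admit no splitting into a stable and an unstable subspace, and we show that structural stability with uniformly continuous conjugacies lies strictly between pseudo-hyperbolicity and shadowing.
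\end{abstract}

\maketitle

\section{Introduction}

For diffeomorphisms of a closed manifold, stability always has a geometric cause. By the theorems of Ma\~n\'e~\cite{Ma} and of Pilyugin and Tikhomirov~\cite{PT}, both $C^1$ structural stability and Lipschitz shadowing force each tangent space to be the sum of a subspace contracted in the future and a subspace contracted in the past. For linear operators on Banach spaces, the corresponding geometric notion is \emph{generalized hyperbolicity}~\cite{BCDMP,CGP}. It implies shadowing~\cite{BCDMP} and structural stability~\cite{BM2}. Whether shadowing implies it in turn was asked in~\cite[Problem 5.0.3]{DDM} and~\cite[Problem F]{BCDFP}, and the positive answer became known as the generalized hyperbolicity conjecture. This conjecture was recently disproved by means of operators with an uncomplemented eigenspace~\cite{MTST,Pi}. It remained undecided whether this is the only obstruction, and whether the conjecture holds on all Hilbert spaces.

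In this paper we determine exactly which operators with the shadowing property are generalized hyperbolic. Suppose that the spaces $\Ker(\lambda-T)$, $\lvert\lambda\rvert=1$, are complemented. Carrying one of them around the unit circle produces an automorphism, the \emph{monodromy} of $T$. We prove that $T$ is generalized hyperbolic precisely when this automorphism can be joined to the identity (Theorem~\ref{main}). We then show that the monodromy can be prescribed at will (Theorem~\ref{real}). Thus there is a second obstruction, and there is no third one. The second obstruction is compatible with structural stability, so the linear counterpart of Ma\~n\'e's theorem fails on an open set of operators (Corollary~\ref{stab}).

\subsection{Relations with previous results}
Our application to structural stability uses the method of Backes and Dragi\v cevi\'c~\cite{BD}. From an exponential trichotomy they build a Green operator that is merely a right inverse of the difference operator, and they absorb perturbations into it by the contraction principle. In finite dimensions they also recover the trichotomy from shadowing. We study which right inverses come from a splitting. Our main step is to choose, among the many bounded solutions of the inhomogeneous equation, the one that satisfies a suitable linear constraint at each time.

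The closest earlier results are those of Messaoudi, Tofanin Neto, Saavedra and Tsokanos~\cite{MTST} and of Pituk~\cite{Pi}. We go beyond them as follows:
\begin{itemize}
\item in~\cite[Theorem B]{Pi} the conjecture is proved for separable complex Hilbert spaces, and the nonseparable case is stated as open; we prove it for all real and complex Hilbert spaces and for $\ell^1$;
\item the counterexamples of~\cite{MTST,Pi} are not pseudo-hyperbolic; we construct pseudo-hyperbolic ones, for instance on $L^p[0,1]$ with $1<p<\infty$, $p\ne2$;
\item in~\cite{MTST}, pseudo-hyperbolicity, strong structural stability and shadowing are shown to be equivalent when the unimodular eigenspaces are complemented, and the conjugacies obtained there are uniform homeomorphisms; we show that for such conjugacies both equivalences fail in general.
\end{itemize}

Pituk also characterized generalized hyperbolicity by the existence of a right resolvent near the unit circle~\cite[Theorem C]{Pi}. This is essentially the equivalence of (1) and (2) in our Theorem~\ref{main}. The new assertion there is the topological criterion (3). The use of bundles of kernels is classical in operator theory (see~\cite{ZKKP}). Our examples rely on constructions of Douady~\cite{Do}, Kuiper~\cite{Ku}, Ferenczi~\cite{Fe} and Pituk~\cite{Pi}, as indicated below.

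\section{Preliminaries}

Banach spaces are complex unless stated otherwise. We write $\cL(X,Y)$ for the space of bounded operators from $X$ to $Y$, with the norm topology, and $GL(X)$ for the group of invertible operators on $X$. The unit circle is denoted by $\T$.

\subsection{Shadowing and hyperbolicity}
Let $T\in GL(X)$, and define $L\colon X^\Z\to X^\Z$ by
\[
(L\mathbf x)_n=x_{n+1}-Tx_n,\quad n\in\Z.
\]
We say that $T$:
\begin{enumerate}
\item has the \emph{shadowing property} if for each $\epsilon>0$ there is $\delta>0$ such that every $\mathbf x$ with $\lVert L\mathbf x\rVert_\infty\le\delta$ is within uniform distance $\epsilon$ of an orbit of $T$; equivalently, $L$ maps $\ell^\infty(\Z,X)$ onto itself;
\item is \emph{pseudo-hyperbolic} if there are $P\in\cL(X)$, $C>0$ and $0<\beta<1$ such that
\begin{equation}\label{ph}
\lVert T^nP\rVert\le C\beta^n\quad\text{and}\quad\lVert T^{-n}(\Id-P)\rVert\le C\beta^n\quad\text{for $n\ge0$;}
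\end{equation}
\item \emph{admits a splitting} if $X=M\oplus N$ for closed subspaces $M,N$ such that $\lVert T^n\rvert_M\rVert\to0$ and $\lVert T^{-n}\rvert_N\rVert\to0$ as $n\to\infty$;
\item is \emph{generalized hyperbolic} if it admits a splitting with $TM\subset M$ and $T^{-1}N\subset N$.
\end{enumerate}
In (4), the spectral radii of $T\rvert_M$ and $T^{-1}\rvert_N$ are less than one, so~\eqref{ph} holds for the projection onto $M$ along $N$. In (2), however, $P$ need not be a projection. We will use the following results of Dragi\v cevi\'c and Pituk~\cite[Theorem 2.2]{DP} and of~\cite[Section 3]{MTST}, respectively.

\begin{theorem}\label{known}
Let $T\in GL(X)$. Then $T$ has the shadowing property if and only if $\lambda-T$ is onto for all $\lambda\in\T$. It is pseudo-hyperbolic if and only if $\lambda-T$ is right invertible for all $\lambda\in\T$.
\end{theorem}

Hence pseudo-hyperbolicity means that $T$ has the shadowing property and that all the spaces $\Ker(\lambda-T)$, $\lambda\in\T$, are complemented.

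\subsection{Loops of right invertible operators}
By a \emph{loop} we mean a continuous map $A\colon\T\to\cL(Y)$ whose values are right invertible. A \emph{frame} of $A$ consists of a Banach space $K$ and a continuous map $U\colon[0,1]\to\cL(K,Y)$ such that $U(t)$ is an isomorphism onto $\Ker A(e^{2\pi it})$ for each $t$. Its \emph{monodromy} is
\[
D=U(0)^{-1}U(1)\in GL(K).
\]
The frame is \emph{closed} if $D=\Id$. We say that $D$ is \emph{trivial} if it can be joined to $\Id$ by a path in $GL(K)$. It is \emph{stably trivial} if $\diag(D,\Id,\dots,\Id)\in GL(K^m)$ is trivial for some $m\ge1$.

\begin{proposition}\label{frames}
Every loop has a frame, and for every frame $U$ there is a continuous $\gamma\colon[0,1]\to\cL(Y,K)$ with $\gamma(t)U(t)=\Id$. Triviality and stable triviality of the monodromy do not depend on the frame. The monodromy is trivial if and only if there is a closed frame.
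\end{proposition}

\begin{proof}
If $R_0$ is a right inverse of $A(\lambda_0)$, then $R_0(A(\lambda)R_0)^{-1}$ is a right inverse of $A(\lambda)$ for $\lambda$ near $\lambda_0$. A partition of unity gives a continuous $R\colon\T\to\cL(Y)$ with $AR=\Id$. Then
\[
\Pi(t)=\Id-R(e^{2\pi it})A(e^{2\pi it})
\]
is a continuous family of projections onto the kernels.

If $\Pi,\Pi'$ are projections with $\lVert\Pi-\Pi'\rVert<1$, then $\Pi'$ maps the range of $\Pi$ isomorphically onto the range of $\Pi'$. Indeed, the invertible operator $\Id-(\Pi-\Pi')^2$ commutes with both projections, and it equals $\Pi\Pi'$ on the first range and $\Pi'\Pi$ on the second. We therefore obtain a frame by taking a fine partition $(t_j)$ of $[0,1]$, letting $U(0)$ be the inclusion of $\Ker A(1)$, and setting $U(t)=\Pi(t)U(t_j)$ on $[t_j,t_{j+1}]$.

For an arbitrary frame, put $\gamma(t)=U(t)^{-1}\Pi(t)$. This map is continuous, since for $t$ near $s$ we have
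\[
\gamma(t)=\big(\gamma(s)U(t)\big)^{-1}\gamma(s)\Pi(t).
\]
Any other frame has the form $U'=UV$, where $V=\gamma U'$ is a continuous path of isomorphisms. Its monodromy $V(0)^{-1}DV(1)$ can be joined to $V(0)^{-1}DV(0)$, which proves the independence. Finally, if $V$ is a path in $GL(K)$ from $\Id$ to $D^{-1}$, then $UV$ is a closed frame.
\end{proof}

A right inverse also absorbs small perturbations.

\begin{proposition}\label{pert}
Let $A$ be a loop having a frame with monodromy $D$. Then every continuous $A'\colon\T\to\cL(Y)$ sufficiently close to $A$ is a loop having a frame with monodromy $D$.
\end{proposition}

\begin{proof}
Let $R$ be as above. If $A'$ is close to $A$, then $V=\Id+R(A'-A)$ has invertible values, and $A'=AV$. Hence $A'$ is a loop. If $U$ is a frame of $A$, then $V(e^{2\pi it})^{-1}U(t)$ is a frame of $A'$ with the same monodromy.
\end{proof}

\subsection{Components of the linear group}
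The group $GL(K)$ is connected when $K$ is a Hilbert space of any dimension, by the polar decomposition and the spectral theorem. It is also connected for $K=c_0$ and $K=\ell^p$, $1\le p<\infty$ (see~\cite{Ne}). The next example goes back to Douady~\cite{Do}.

\begin{example}\label{douady}
Let $1<p<\infty$, $p\ne2$, and define $D$ on $K=\ell^p\oplus\ell^2$ by
\begin{equation}\label{shift}
D(x,y)=\big((y_1,x_1,x_2,\dots),(y_2,y_3,\dots)\big).
\end{equation}
Then $D$ is invertible and is not stably trivial. To see this, write $V\in GL(K^m)$ and $V^{-1}$ as matrices $(V_{ij})$ and $(V'_{ij})$ with respect to $(\ell^p)^m\oplus(\ell^2)^m$. By Pitt's theorem, the operators
\[
\Id-V_{11}V'_{11}=V_{12}V'_{21}\quad\text{and}\quad\Id-V'_{11}V_{11}=V'_{12}V_{21}
\]
are compact. Thus $V_{11}$ is Fredholm, and its index is a locally constant function of $V$. It equals $0$ at $\Id$ and $-1$ at $\diag(D,\Id,\dots,\Id)$.
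\end{example}

Adding infinitely many copies of $K$ removes any such obstruction, by an argument from Kuiper's theorem~\cite{Ku}. Here $\ell^p(K)$ is the space of $p$-summable sequences $(k_j)_{j\ge1}$ in $K$.

\begin{proposition}\label{swindle}
For $D\in GL(K)$ and $1\le p<\infty$, the operator $\diag(D,\Id,\Id,\dots)$ is trivial in $GL(\ell^p(K))$.
\end{proposition}

\begin{proof}
Let $\rho_\theta$ be the scalar rotation matrix of angle $\theta$, acting on $K^2$. The path
\[
\diag(D,\Id)\,\rho_\theta\,\diag(D^{-1},\Id)\,\rho_\theta^{-1},\quad0\le\theta\le\pi/2,
\]
joins $\Id$ to $\diag(D,D^{-1})$. Using this same path in infinitely many blocks, we see that $\diag(D,D^{-1},D,D^{-1},\dots)$ and $\diag(\Id,D,D^{-1},D,\dots)$ are trivial. So is their product.
\end{proof}

\section{Main result}

\subsection{Setup}
Let $X$ be an arbitrary Banach space, let $T\in GL(X)$ and put $K_\lambda=\Ker(\lambda-T)$. If $T$ is pseudo-hyperbolic, then $\lambda\mapsto\lambda-T$ is a loop. By the frames and the monodromy of $T$ we mean those of this loop.

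\begin{theorem}\label{main}
The following statements are equivalent:
\begin{enumerate}
\item $T$ is generalized hyperbolic;
\item there is $J\in\cL(X)$ such that $(\lambda-T)J$ is invertible for all $\lambda\in\T$;
\item $T$ has the shadowing property, $K_\lambda$ is complemented for all $\lambda\in\T$, and the monodromy of $T$ is trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Let $P$ be the projection onto $M$ along $N$, and set $J=P-T^{-1}(\Id-P)$. Then $(\lambda-T)J$ is the direct sum of $\lambda-T\rvert_M$ and $\Id-\lambda T^{-1}\rvert_N$. Both are invertible for $\lambda\in\T$, so (2) holds.

Assume (2). The operators $R(\lambda)=J((\lambda-T)J)^{-1}$ are right inverses of $\lambda-T$, so $T$ is pseudo-hyperbolic. The projections $\Id-R(\lambda)(\lambda-T)$ onto $K_\lambda$ all have the same kernel $JX$. Hence
\begin{equation}\label{closed}
U(t)=\big(\Id-R(\lambda)(\lambda-T)\big)\big\rvert_{K_1},\quad\lambda=e^{2\pi it},
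\end{equation}
is a closed frame, and (3) holds.

Assume (3). We first construct a single operator that is an isomorphism on every $K_\lambda$. By Proposition~\ref{frames} there is a closed frame. We regard it as a continuous function $U(\lambda)$ on $\T$. The left inverse $\gamma=U^{-1}\Pi$ is then also a continuous function on $\T$. By Fej\'er's theorem, $\gamma$ is a uniform limit of trigonometric polynomials with coefficients in $\cL(X,K)$. So there are $g_{-d},\dots,g_d\in\cL(X,K)$ such that
\[
\Big\lVert\sum_{j=-d}^d\lambda^jg_jU(\lambda)-\Id\Big\rVert\le\frac12\quad\text{for $\lambda\in\T$.}
\]
Set $g=\sum_{j=-d}^dg_jT^j$. Since $T^jU(\lambda)=\lambda^jU(\lambda)$ for every $j\in\Z$, we get
\begin{equation}\label{g}
\lVert gU(\lambda)-\Id\rVert\le\frac12\quad\text{for $\lambda\in\T$.}
\end{equation}
Thus $g$ maps each $K_\lambda$ isomorphically onto $K$.

Next we construct a Green operator. Since $\lambda-T$ is onto, the operator
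\[
\mathcal A(\lambda)\colon X\to X\oplus K,\quad\mathcal A(\lambda)x=((\lambda-T)x,gx),
\]
is invertible for $\lambda\in\T$. Its inverse is therefore holomorphic on an annulus around $\T$, and
\[
\mathcal A(\lambda)^{-1}=\sum_{j\in\Z}G_j\lambda^{-j},\quad\lVert G_j\rVert\le C\beta^{\lvert j\rvert},
\]
for some $C>0$ and $0<\beta<1$. Substitute the shift $(x_n)\mapsto(x_{n+1})$ for $\lambda$ in the identities $\mathcal A\mathcal A^{-1}=\Id$ and $\mathcal A^{-1}\mathcal A=\Id$. It follows that for each bounded $\mathbf z$, the system
\begin{equation}\label{aug}
x_{n+1}-Tx_n=z_n,\quad gx_n=0,\quad n\in\Z,
\end{equation}
has exactly one bounded solution, namely $x_n=\sum_jG_j(z_{n-j},0)$.

Finally, we extract the splitting. Let
\[
\begin{split}
M&=\Big\{v\in X:\ \sup_{n\ge0}\lVert T^nv\rVert<\infty\text{ and }gT^nv=0\text{ for all }n\ge0\Big\},\\
N&=\Big\{v\in X:\ \sup_{n<0}\lVert T^nv\rVert<\infty\text{ and }gT^nv=0\text{ for all }n<0\Big\}.
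\end{split}
\]
Clearly $TM\subset M$ and $T^{-1}N\subset N$. Given $v\in X$, take $z_{-1}=v$ and $z_n=0$ for $n\ne-1$. The bounded solutions of~\eqref{aug} are then precisely the sequences
\[
x_n=\begin{cases}T^nv^+&\text{if $n\ge0$,}\\-T^nv^-&\text{if $n<0$,}\end{cases}
\]
where $v=v^++v^-$ with $v^+\in M$ and $v^-\in N$. Existence and uniqueness of the bounded solution give $X=M\oplus N$. The projection $v\mapsto v^+=G_1(v,0)$ is bounded, so $M$ and $N$ are closed. Since $x_n=G_{n+1}(v,0)$, the norms of $T^n\rvert_M$ and $T^{-n}\rvert_N$ decay exponentially. This proves (1).
\end{proof}

\begin{corollary}\label{hilbert}
Let $T\in GL(X)$ have the shadowing property. Then $T$ is generalized hyperbolic in each of the following cases:
\begin{enumerate}
\item $X$ is a Hilbert space, separable or not;
\item $X=\ell^1$;
\item $K_1$ is finite-dimensional;
\item $X=c_0$ or $X=\ell^p$ with $1<p<\infty$, and $T$ is pseudo-hyperbolic.
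\end{enumerate}
\end{corollary}

\begin{proof}
In each case $T$ is pseudo-hyperbolic. Indeed, every bounded surjection between Hilbert spaces is right invertible, and so is every bounded surjection onto $\ell^1$. In (3), all the $K_\lambda$, $\lambda\in\T$, are finite-dimensional, because the semi-Fredholm index of $\lambda-T$ is constant on $\T$.

By Pe\l czy\'nski's theorem~\cite{Pe}, an infinite-dimensional complemented subspace of $c_0$ or of $\ell^p$, $1\le p<\infty$, is isomorphic to the whole space. Hence $GL(K_1)$ is connected in all four cases, and the monodromy is trivial.
\end{proof}

The monodromy also detects splittings that have no invariance at all.

\begin{theorem}\label{split}
The following statements are equivalent:
\begin{enumerate}
\item $T$ admits a splitting;
\item $T^m$ is generalized hyperbolic for some $m\ge1$;
\item $T$ is pseudo-hyperbolic and its monodromy is stably trivial.
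\end{enumerate}
\end{theorem}

\begin{proof}
A splitting for $T^m$ is a splitting for $T$, so (2) implies (1). Assume (1), let $P$ and $Q=\Id-P$ be the associated projections, and put $J=P-T^{-m}Q$. Then
\[
(\lambda-T^m)J=(\lambda P+Q)-T^mP-\lambda T^{-m}Q.
\]
The operator $\lambda P+Q$ has the inverse $\lambda^{-1}P+Q$, which is bounded on $\T$. The other two terms tend to zero as $m\to\infty$. So (2) follows from Theorem~\ref{main}.

To compare (2) and (3), let $\omega=e^{2\pi i/m}$. Since $T^m-\lambda^m=\prod_{j=0}^{m-1}(T-\omega^j\lambda)$, Theorem~\ref{known} shows that $T^m$ is pseudo-hyperbolic if and only if $T$ is. Moreover,
\[
\Ker(\lambda^m-T^m)=\bigoplus_{j=0}^{m-1}K_{\omega^j\lambda}.
\]
If $U$ is a frame of $T$ with monodromy $D$, then
\[
U_m(t)(k_0,\dots,k_{m-1})=\sum_{j=0}^{m-1}U\Big(\frac{t+j}m\Big)k_j
\]
is therefore a frame of $T^m$. Its monodromy is
\[
(k_0,\dots,k_{m-1})\mapsto(Dk_{m-1},k_0,\dots,k_{m-2}).
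\]
This is the product of $\diag(D,\Id,\dots,\Id)$ and a permutation matrix. The latter is trivial because $GL_m(\C)$ is connected. Applying Theorem~\ref{main} to $T^m$ completes the proof.
\end{proof}

\section{Operators with prescribed monodromy}

We now show that the last condition in Theorem~\ref{main}(3) cannot be omitted.

\begin{theorem}\label{real}
Let $K$ be a Banach space, $D\in GL(K)$ and $1\le p<\infty$. Then there is a pseudo-hyperbolic $T\in GL(\ell^p(K))$ having a frame with monodromy $D$.
\end{theorem}

\begin{proof}
Let $Y=\ell^p(K)$, let $B(k_1,k_2,\dots)=(k_2,k_3,\dots)$, and let $\iota\colon K\to Y$ be the inclusion as the first coordinate. By Proposition~\ref{swindle}, there is a path $V$ in $GL(Y)$ with $V(0)=\Id$ and $V(1)=\diag(D,\Id,\Id,\dots)$. Since $BV(1)^{-1}=B$, the formula
\[
A(e^{2\pi it})=BV(t)^{-1}
\]
defines a loop. The frame $V(t)\iota$ of this loop has monodromy $D$.

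Approximate $A$ by a trigonometric polynomial of degree less than some $d$, and add $\epsilon(\lambda^d+\lambda^{-d})\Id$ with $\epsilon>0$ small. By Proposition~\ref{pert}, the result is still a loop with monodromy $D$. Multiplying it by $\epsilon^{-1}\lambda^d$ does not change its kernels. With $r=2d$, we obtain a loop
\[
A'(\lambda)=\lambda^r\Id+\sum_{j=0}^{r-1}\lambda^jC_j,\quad C_0=\Id,
\]
having a frame $U$ with monodromy $D$. Consider the companion operator on $Y^r\cong Y$,
\[
T(y_0,\dots,y_{r-1})=\Big(y_1,\dots,y_{r-1},-\sum_{j=0}^{r-1}C_jy_j\Big).
\]
It is invertible because $C_0=\Id$.

The first $r-1$ components of the equation $(\lambda-T)y=z$ read $y_{j+1}=\lambda y_j-z_j$. After substituting them, the last component says that $A'(\lambda)y_0$ equals a bounded linear function of $z$. Thus $\lambda-T$ is right invertible for $\lambda\in\T$, and
\[
K_\lambda=\{(y,\lambda y,\dots,\lambda^{r-1}y):A'(\lambda)y=0\}.
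\]
Hence $T$ is pseudo-hyperbolic, and $(U(t),\lambda U(t),\dots,\lambda^{r-1}U(t))$, $\lambda=e^{2\pi it}$, is a frame of $T$ with monodromy $D$.
\end{proof}

\begin{corollary}\label{Lp}
Let $1<p<\infty$, $p\ne2$. There is a nonempty open subset of $GL(L^p[0,1])$ consisting of pseudo-hyperbolic operators that admit no splitting. In particular, none of their powers is generalized hyperbolic.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{real} to $K$ and $D$ from Example~\ref{douady}. Disjointly supported functions and the Rademacher functions span complemented copies of $\ell^p$ and $\ell^2$ in $L^p$. Hence $\ell^p(K)$ is isomorphic to a complemented subspace of $\ell^p(L^p)\cong L^p$. Extend $T$ by $\frac12\Id$ on a complement. This changes neither pseudo-hyperbolicity nor the spaces $K_\lambda$, $\lambda\in\T$. By Proposition~\ref{pert}, all nearby operators are pseudo-hyperbolic with monodromy $D$. The conclusion follows from Theorem~\ref{split}.
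\end{proof}

\section{The case of real scalars}

In this section $X$ is a real Banach space and splittings consist of real subspaces. We denote complexifications by $X_\C$ and $T_\C$, with norms for which conjugation is an isometry. An operator between complexifications is \emph{real} if it commutes with conjugation. Taking the real part of $P$ in~\eqref{ph}, we see that $T$ is pseudo-hyperbolic if and only if $T_\C$ is.

\begin{theorem}\label{realmain}
An operator $T\in GL(X)$ is generalized hyperbolic if and only if it is pseudo-hyperbolic and $T_\C$ has a frame $U$, defined on the complexification of a real space, such that $U(0)$ and $U(1/2)$ are real.
\end{theorem}

\begin{proof}
If $T$ is generalized hyperbolic, then the operator $J$ in the proof of Theorem~\ref{main} is real, and~\eqref{closed} is a frame of the required kind.

Conversely, keep $U$ on the upper half of $\T$ and extend it by $U(\bar\lambda)=\overline{U(\lambda)}$. This gives a closed frame. Let $g$ satisfy~\eqref{g}. Since $\bar gU(\lambda)=\overline{gU(\bar\lambda)}$, the real operator $(g+\bar g)/2$ also satisfies~\eqref{g}. The subspaces $M$ and $N$ constructed from it are invariant under conjugation. Their real parts give the required splitting of $X$.
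\end{proof}

\begin{corollary}
Corollary~\ref{hilbert} also holds for real scalars.
\end{corollary}

\begin{proof}
As before, $T_\C$ is pseudo-hyperbolic. The real spaces $K=\Ker(\Id-T)$ and $\Ker(\Id+T)$ are complemented and have isomorphic complexifications. In each of the four cases it follows that they are isomorphic, by comparing dimensions or by Pe\l czy\'nski's theorem. Take a frame on $K_\C$ for which $U(0)$ is the inclusion. As $GL(K_\C)$ is connected, we can multiply it by a path starting at $\Id$ so that $U(1/2)$ becomes real.
\end{proof}

Corollary~\ref{Lp} only excludes splittings into complex subspaces. To exclude real ones, we use a space constructed by Ferenczi~\cite{Fe}. This is a separable, hereditarily indecomposable complex Banach space $W$ that is totally incomparable with its complex conjugate $\overline W$. We need three consequences:
\begin{itemize}
\item $W$ contains no copy of $\ell^r$, $1\le r<\infty$;
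\item every operator from $W$ to $\overline W$ is strictly singular;
\item every operator on $W$ is the sum of a scalar and a strictly singular operator (see~\cite{GM}).
\end{itemize}

\begin{theorem}\label{realex}
There are a separable real Banach space $X$ and a nonempty open subset of $GL(X)$ consisting of pseudo-hyperbolic operators that admit no splitting.
\end{theorem}

\begin{proof}
For a complex Banach space $Y$, let $\Phi(Y)$ be the quotient of $\cL(W,Y)$ by the strictly singular operators. An operator $V\colon Y\to Y'$ induces, by composition, an operator $\Phi(V)\colon\Phi(Y)\to\Phi(Y')$. The map $V\mapsto\Phi(V)$ is linear and contractive, and it preserves identities, products and finite direct sums. We claim that for $1\le r<\infty$,
\begin{equation}\label{functor}
\Phi(\ell^r(\overline W))=0\quad\text{and}\quad\Phi(\ell^r(W))=\ell^r,
\end{equation}
where $a\in\ell^r$ corresponds to the class of $w\mapsto(a_jw)_j$.

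First, an operator $V\colon W\to\ell^r(Y)$ whose coordinates are all strictly singular is itself strictly singular. Suppose instead that $V$ is bounded below on an infinite-dimensional subspace $Z$. The first $n$ coordinates of $V$ form a strictly singular operator. So there are unit vectors $z_n\in Z$ such that the first $n$ coordinates of $Vz_n$ have total norm less than $1/n$. A subsequence of $(Vz_n)$ is then a small perturbation of a seminormalized, disjointly supported sequence. Thus $W$ contains $\ell^r$, a contradiction. The first equality in~\eqref{functor} follows.

Now let $V\colon W\to\ell^r(W)$ have coordinates $a_j\Id+S_j$, with $S_j$ strictly singular. Testing $V$ on unit vectors at which $S_1,\dots,S_n$ are all small, we get $\lVert a\rVert_r\le\lVert V\rVert$. By the preceding paragraph, $V$ differ from $w\mapsto(a_jw)_j$ only by a strictly singular operator. This proves~\eqref{functor}.

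Fix $1<p<\infty$, $p\ne2$. Let $K=\ell^p(W)\oplus\ell^2(W)$ and define $D\in GL(K)$ by formula~\eqref{shift}. Take $T$ from Theorem~\ref{real}, and let $X$ be $\ell^p(K)$ regarded as a real space. Then $T_\C$ is similar to $T\oplus\overline T$ on $\ell^p(K)\oplus\overline{\ell^p(K)}$. If $U$ is a frame of $T$ with monodromy $D$, then $U(t)\oplus\overline{U(1-t)}$ is a frame of $T\oplus\overline T$. Its monodromy is
\[
\widetilde D=D\oplus\overline D^{\,-1}\in GL(K\oplus\overline K).
\]
By~\eqref{functor}, $\Phi(K\oplus\overline K)=\ell^p\oplus\ell^2$, and $\Phi(\widetilde D)$ is the operator of Example~\ref{douady}. Since $\Phi$ takes paths of invertible operators to such paths, $\widetilde D$ is not stably trivial.

Let $T'\in GL(X)$ be close to $T$. By Proposition~\ref{pert}, $T'_\C$ is pseudo-hyperbolic with monodromy $\widetilde D$. By Theorem~\ref{split} it admits no splitting, and hence neither does $T'$.
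\end{proof}

\section{Applications}

\subsection{Structural stability}
Here $X$ may be real or complex. We call $T\in GL(X)$ \emph{uniformly structurally stable} if for each $\epsilon>0$ there is $\delta>0$ with the following property. Whenever $\phi\colon X\to X$ satisfies $\lVert\phi\rVert_\infty\le\delta$ and $\Lip(\phi)\le\delta$, there is a bijection $h\colon X\to X$, uniformly continuous together with its inverse, such that
\[
h\circ T=(T+\phi)\circ h\quad\text{and}\quad\lVert h-\Id\rVert_\infty\le\epsilon.
\]
If $h$ is only required to be a homeomorphism, this is the usual strong structural stability. On complex spaces, the latter implies shadowing~\cite[Theorem 3.1]{MTST}.

The following proposition is an adaptation of the contraction argument of~\cite{BD}. Its last assertion is contained, for complex spaces, in the proof of~\cite[Theorem 3.1]{MTST}.

\begin{proposition}\label{green}
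Suppose that $G\colon\ell^\infty(\Z,X)\to\ell^\infty(\Z,X)$ is a Lipschitz map that commutes with the shift and satisfies $G(0)=0$ and $L\circ G=\Id$. Suppose also that, on bounded sets, $G$ is uniformly continuous for the product uniformity. Then $T$ is uniformly structurally stable. This applies to every pseudo-hyperbolic operator.
\end{proposition}

\begin{proof}
Let $\phi$ be bounded, with $\Lip(\phi)\max\{\Lip(G),\lVert T^{-1}\rVert\}<1$, and let it act on sequences termwise. Define $H\colon X^\Z\to X^\Z$ by
\[
H(\mathbf y)=\mathbf y-G(\phi(\mathbf y)).
\]
We have $H(\mathbf y)=\mathbf x$ exactly when $\mathbf y-\mathbf x$ is the fixed point of the contraction $\mathbf w\mapsto G(\phi(\mathbf x+\mathbf w))$ of $\ell^\infty(\Z,X)$. Thus $H$ is a bijection. The successive approximations converge uniformly in $\mathbf x$, so $H^{-1}$, like $H$, is uniformly continuous for the product uniformity.

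Since $LH(\mathbf y)=L\mathbf y-\phi(\mathbf y)$, the map $H$ carries the set of orbits of $T+\phi$ onto the set of orbits of $T$. It commutes with the shift and moves each term by at most $\Lip(G)\lVert\phi\rVert_\infty$. Both $T$ and $T+\phi$ are bi-Lipschitz bijections, so evaluation at time $0$ is a uniform homeomorphism from each set of orbits onto $X$. Hence $H^{-1}$ induces the required $h$.

Finally, if~\eqref{ph} holds, we may take
\[
(G\mathbf z)_n=\sum_{j\ge0}T^jPz_{n-1-j}-\sum_{j\ge1}T^{-j}(\Id-P)z_{n-1+j}.\qedhere
\]
\end{proof}

Together with Theorem~\ref{realex} and Corollary~\ref{Lp}, this gives the following.

\begin{corollary}\label{stab}
On some separable real Banach space, there is a nonempty open set of uniformly structurally stable operators that admit no splitting. The same holds for complex splittings on $L^p[0,1]$, $1<p<\infty$, $p\ne2$.
\end{corollary}

\begin{remark}
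Letting the subspaces depend on time or on the point does not help. An exponential trichotomy of the constant sequence $(T)_{n\in\Z}$ in the sense of~\cite{BD} yields a splitting at time $0$. Generalized hyperbolicity of $T$ as a diffeomorphism, in the sense of Tikhomirov~\cite{Ti}, yields a splitting at the origin. So the operators above have neither property.
\end{remark}

We conclude by locating uniform structural stability between pseudo-hyperbolicity and shadowing.

\begin{theorem}\label{chain}
For invertible operators on complex Banach spaces, each of the following properties implies the next one:
\begin{enumerate}
\item generalized hyperbolicity;
\item pseudo-hyperbolicity;
\item uniform structural stability;
\item the shadowing property.
\end{enumerate}
All four are equivalent on Hilbert spaces and on $\ell^1$. In general, none of the three implications can be reversed.
\end{theorem}

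\begin{proof}
It only remains to show that (3) does not imply (2) and that (4) does not imply (3). We use the construction from~\cite[Theorem A]{Pi} with two different quotient maps. Given a bounded linear surjection $q\colon E\to Q$, let $Y=Q\oplus\ell^1(E)$ and $X=Y\oplus Y$, and set
\[
S(x,e)=\big(qe_1,(e_2,e_3,\dots)\big),\quad T(y,y')=(y',y-3Sy').
\]
Then $T$ is invertible. The equation $L(\mathbf y,\mathbf y')=(\mathbf z,\mathbf z')$ is equivalent to
\[
y_n=y'_{n-1}+z_{n-1},\quad(\Delta\mathbf y')_n+Sy'_n=\tfrac13(z'_n+z_{n-1}),
\]
where $(\Delta\mathbf y')_n=\frac13(y'_{n+1}-y'_{n-1})$. Write the last right-hand side as $(u_n,f_n)\in Q\oplus\ell^1(E)$. Let $F$ be the forward shift on $\ell^1(E)$. Choose a right inverse $s$ of $q$, not necessarily linear, with $\lVert s(u)\rVert\le C\lVert u\rVert$. Since $\lVert\Delta F\rVert\le2/3$, a bounded solution is given by
\begin{equation}\label{sol}
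y'_n=(0,\mathbf e_n),\quad\mathbf e=\sum_{j\ge0}(-\Delta F)^j\mathbf b,\quad\mathbf b_n=(s(u_n),f_{n,1},f_{n,2},\dots).
\end{equation}
Thus $T$ has the shadowing property for every $q$.

Aharoni and Lindenstrauss~\cite{AL} found a quotient map that has a Lipschitz right inverse but no bounded linear one. Let $q$ be its complexification, and take $s$ Lipschitz with $s(0)=0$. Then~\eqref{sol} defines a map $G$ as in Proposition~\ref{green}, so $T$ satisfies (3). On the other hand, $(\Id-T)(y,y')=(0,3z)$ implies $Sy'=z$. A bounded linear right inverse of $\Id-T$ would therefore give one of $S$, and hence one of $q$. So $T$ does not satisfy (2).

Now let $q\colon\ell^1\to c_0$ be a quotient map. For $\lambda\ne0$ and $\alpha=(\lambda-\lambda^{-1})/3$, we have
\[
K_\lambda=\{(y,\lambda y):(S+\alpha)y=0\}.
\]
In particular, $K_1$ contains a copy of $Q=c_0$. For $0<\lvert\alpha\rvert<1$, however,
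\[
\Ker(S+\alpha)=\big\{\big(-\alpha^{-1}qa,(a,-\alpha a,\alpha^2a,\dots)\big):a\in\ell^1\big\}\cong\ell^1.
\]
Let $\rho$ be the radial retraction of $X$ onto its unit ball, and put $\phi_t=tT\circ\rho$ for $0<t<1$. Both $\lVert\phi_t\rVert_\infty$ and $\Lip(\phi_t)$ are at most $2t\lVert T\rVert$. The origin is fixed by $T+\phi_t$, and all fixed points of this map in the unit ball lie in $K_{1/(1+t)}\cong\ell^1$.

Suppose that a uniform homeomorphism $h$ satisfies $h\circ T=(T+\phi_t)\circ h$. It maps a small ball of $K_1$ centred at $h^{-1}(0)$ into $K_{1/(1+t)}$. Hence the unit ball of $c_0$ embeds uniformly into $\ell^1$. This contradicts Raynaud's theorem~\cite{Ra}, by which this ball does not embed uniformly into any stable Banach space, such as $\ell^1$. So $T$ satisfies (4) but not (3).
\end{proof}

\begin{remark}
The last example uses uniform continuity in an essential way. It says nothing about conjugacies that are merely homeomorphisms, which are the subject of the question raised in~\cite{BM1}.
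\end{remark}

\subsection{Right resolvents}
A \emph{right resolvent} of $T$ on an open set $\Omega\subset\C$ is a continuous family $R(\lambda)$ of right inverses of $\lambda-T$ such that
\[
R(\lambda)-R(\mu)=(\mu-\lambda)R(\lambda)R(\mu)\quad\text{for $\lambda,\mu\in\Omega$.}
\]
By~\cite[Theorem C]{Pi}, an invertible operator has a right resolvent near $\T$ if and only if it is generalized hyperbolic. Hence Theorem~\ref{main} and Corollary~\ref{Lp} yield the following.

\begin{corollary}
Let $T$ be an invertible operator on a complex Banach space, and assume that $\lambda-T$ is right invertible for all $\lambda\in\T$. Then $T$ has a right resolvent on a neighbourhood of $\T$ if and only if its monodromy is trivial. On $L^p[0,1]$, $1<p<\infty$, $p\ne2$, there is a nonempty open set of such operators with no right resolvent on any neighbourhood of $\T$.
\end{corollary}

Golovanov~\cite{Go} recently showed that a one-sided resolvent may fail to exist on a whole component of the one-sided resolvent set. In his example that component is the unit disc, and the obstruction disappears on every smaller concentric disc. The obstruction found here is already present on a compact set, and it persists under perturbations.

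\end{document}
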